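# Simple Harish-Chandra modules for toroidal extended affine Lie algebras and for divergence-free and Hamiltonian vector fields on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple modules with finite-dimensional weight spaces, relative to the degree derivations, for three families of Lie algebras: divergence-free vector fields on a torus (including the Virasoro-like algebra), Hamiltonian vector fields on a torus, and toroidal extended affine Lie algebras. No integrability or compatible action of functions is assumed. In nullity at least three, it follows that Billig's vertex operator construction gives every such module of nonzero level.

## 1. Introduction

### 1.1. Previous results

Billig [B1] constructed vertex operator modules for the full toroidal Lie algebra and for its subalgebra $\mathfrak g_{\rm div}$, the toroidal extended affine Lie algebra. He enlarged the second family in [B2]. These constructions raise the problem of finding all simple modules with finite-dimensional weight spaces.

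This problem was solved by Mathieu [M] for the Virasoro algebra, by Billig and Futorny [BF] for all vector fields on a torus, and by Pal [P] for the full toroidal algebra. The last two proofs rely on Virasoro subalgebras, which the divergence-free fields lack. In the divergence-free setting, the best previous results need additional hypotheses:

- Billig and Talboom [BT] and Talboom [T2] assume a compatible action of the functions on the torus. Jiang and Lin [JL] obtain a partial classification in dimension two.
- Lin and Tan [LT] treat the centrally extended Virasoro-like algebra at nonzero level.
- Chen, Li and Tan [CLT] and Eswara Rao, Sharma and Batra [ESB] treat integrable modules of toroidal extended affine algebras.
- Mukherjee [Mu] treats the semidirect product of divergence-free fields with functions, assuming that the nonconstant monomials act nontrivially. That paper (2026) records the problem for the divergence-free fields themselves as open.

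We solve the problem for the divergence-free, Hamiltonian and toroidal extended affine algebras.

### 1.2. The algebras

Let $\Gamma=\mathbb Z^n$ and let $A=\mathbb C[\Gamma]$ have basis $t^a$. Let $\mathfrak h$ be the span of the derivations $d_i=t_i\partial/\partial t_i$, so that $\Gamma\subset\mathfrak h^*$. The algebra $\mathcal S_n$ of **divergence-free fields** is spanned by the elements $D(u,a)=t^au$ with $u\in\mathfrak h$ and $\langle u,a\rangle=0$.

The space $\mathcal K=\Omega^1_A/dA$ is spanned by elements $K(\kappa,a)$, linear in $\kappa\in\mathfrak h^*$, subject to $K(a,a)=0$. Fix $\mu\in\mathbb C$ and a finite-dimensional simple Lie algebra $\mathfrak g$. Let $\mathfrak r=\mathfrak g\oplus\mathfrak z$, with $\mathfrak z$ finite-dimensional abelian, carry a nondegenerate symmetric invariant form. Write $x_a=x\otimes t^a$. Define
$$\mathcal E_n(\mathfrak r)=(\mathfrak r\otimes A)\oplus\mathcal K\oplus\mathcal S_n$$
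by $[\mathcal K,\mathfrak r\otimes A+\mathcal K]=0$ and
$$\begin{aligned}
{}[x_a,y_b]&=[x,y]_{a+b}+(x|y)K(a,a+b),\\
[D(u,a),x_b]&=\langle u,b\rangle x_{a+b},\\
[D(u,a),K(\kappa,b)]&=\langle u,b\rangle K(\kappa,a+b)+\langle u,\kappa\rangle K(a,a+b),\\
[D(u,a),D(v,b)]&=D(\langle u,b\rangle v-\langle v,a\rangle u,\,a+b)+\mu\langle u,b\rangle\langle v,a\rangle K(b,a+b).
\end{aligned}$$
The **toroidal extended affine algebra** of nullity $n$ is $\mathcal E_n=\mathcal E_n(\mathfrak g)$. It is $\mathfrak g_{\rm div}(\mu)$ in [B1].

Regard $B\in\Lambda^2\mathfrak h$ as an alternating form on $\mathfrak h^*$, and put $Ba=B(a,\cdot)\in\mathfrak h$. Define
$$\mathcal H(B)=\mathfrak h\oplus\bigoplus_{a\ne0}\mathbb CL_a,\qquad [u,L_a]=\langle u,a\rangle L_a,\qquad [L_a,L_b]=B(a,b)L_{a+b},$$
where $L_0=0$. The assignment $L_a\mapsto D(Ba,a)$ gives a homomorphism to $\mathcal S_n$. For nondegenerate $B$, this is the algebra of **Hamiltonian fields**, with degree derivations. For $n=2$ it equals $\mathcal S_2$, the Virasoro-like algebra.

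A **Harish-Chandra module** is a direct sum of finite-dimensional $\mathfrak h$-weight spaces. As in [P], weights are taken with respect to $\mathfrak h$, not the larger Cartan subalgebra of $\mathcal E_n$. The module is **cuspidal** if these dimensions are bounded. A **shift** adds $\langle u,\gamma\rangle$ to the action of each $u\in\mathfrak h$, for a fixed $\gamma\in\mathfrak h^*$, and leaves the other generators unchanged.

### 1.3. The modules

For $\langle u,a\rangle=0$, let $J(a,u)\in\mathfrak{sl}(\mathfrak h^*)$ be the operator $\kappa\mapsto\langle u,\kappa\rangle a$. Let $U$ and $W$ be finite-dimensional simple modules for $\mathfrak r$ and $\mathfrak{sl}_n$, and let $\lambda\in\mathfrak h^*$. The corresponding **tensor module** of $\mathcal E_n(\mathfrak r)$ is $\bigoplus_{\nu\in\lambda+\Gamma}t^\nu(U\otimes W)$, where $\mathcal K$ acts by zero and
$$D(u,a)\,t^\nu w=t^{\nu+a}\big(\langle u,\nu\rangle+J(a,u)\big)w,\qquad x_a\,t^\nu w=t^{\nu+a}xw.\tag{1}$$
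For nondegenerate $B$, the first formula defines tensor modules of $\mathcal H(B)$, with $U=\mathbb C$ and $W$ a finite-dimensional simple $\mathfrak{sp}_n$-module. For the submodules of tensor modules, see [T1, DGYZ, FT, EP].

Next choose a basis $e_0,\dots,e_N$ of $\Gamma$, where $N=n-1$. Let $d_0,\dots,d_N$ be the dual basis, $k_i=K(e_i,0)$, and $\Gamma^0=\langle e_1,\dots,e_N\rangle$. Grade each of our algebras as $\mathcal L=\bigoplus_j\mathcal L^j$ by $\operatorname{ad}d_0$. For a simple weight $\mathcal L^0$-module $X$, let $\mathbf L(X)$ be the unique simple quotient of the module induced from $X$, with $\mathcal L^{>0}X=0$.

The brackets give
$$\mathcal E_n^0=\mathcal E_N(\mathfrak g\oplus\mathbb Cd_0\oplus\mathbb Ck_0),\qquad \mathcal H(B)^0=\mathcal H(B^0)\oplus\mathbb Cd_0.$$
Here $d_0,k_0$ are isotropic with $(d_0|k_0)=1$, and $B^0$ is the restriction of $B$ to $\mathbb C\Gamma^0$.

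An **exp-polynomial** on a lattice is a finite sum $\sum_\chi\chi(a)p_\chi(a)$, where the $\chi$ are homomorphisms to $\mathbb C^*$ and the $p_\chi$ are polynomials, possibly vector-valued.

A **standard top** is a simple submodule of one of the following $\mathcal L^0$-modules.

- **For $\mathcal E_n$, $n\ge3$:** a tensor module of $\mathcal E_n^0$. Thus $t^ak_0$ and $t^ad_0$ act as $c\,t^a$ and $\omega\,t^a$, for scalars $c,\omega$.
- **For $\mathcal E_2$:** a loop module $t^\lambda\mathbb C[t^{\pm1}]\otimes U_1\otimes\dots\otimes U_m$, where the $U_i$ are finite-dimensional simple $\mathfrak g$-modules, $d_1=t\,d/dt$, and
$$k_1\mapsto0,\quad x_j\mapsto t^j\sum_i\alpha_i^jx^{(i)},\quad t^jk_0\mapsto c(j)t^j,\quad t^jd_0\mapsto\omega(j)t^j.\tag{2}$$
Here $x^{(i)}$ acts on $U_i$, the $\alpha_i\in\mathbb C^*$ are distinct, and $c(j)$ and $j^2\omega(j)$ are exp-polynomials.
- **For $\mathcal H(B)$, $n\ge4$:** a module $\bigoplus_{\nu\in\lambda+\Gamma^0}t^\nu W$ with $L_at^\nu w=t^{\nu+a}(B(a,\nu)+J(a,Ba))w$. Here $\lambda\in\mathfrak h^*$, and $W$ is a finite-dimensional simple module for $\mathfrak{sp}(\mathbb C\Gamma^0/\ker B^0)\cong\mathfrak{sp}_{n-2}$.

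### 1.4. Results

**Theorem A.** *Let $\mathcal L$ be $\mathcal E_n$ with $n\ge2$, or $\mathcal H(B)$ with $B$ nondegenerate and $n\ge4$. Up to shift, the simple Harish-Chandra $\mathcal L$-modules are exactly*

1. *the simple submodules of tensor modules;*
2. *the modules $\mathbf L(X)$, where $X$ is a standard top for some basis of $\Gamma$.*

*Every simple cuspidal module is of the first type. The same classification holds for $\mathcal S_n$, $n\ge2$, with all the $\mathfrak g$-modules trivial and $c=0$.*

**Corollary B.** *Let $n\ge3$. Up to shift and change of basis of $\Gamma$, every simple Harish-Chandra $\mathcal E_n$-module on which the centre acts nontrivially is one of the vertex operator modules of [B2]. Its character is given by (10) below.*

The main step is the cuspidal case (§§3–5). In place of a Virasoro subalgebra we use two commuting elements $L_r,L_{-r}$. Bounded multiplicities force their product to be algebraic along each line of weights. This gives recurrences, from which we construct a finite-dimensional quotient for the isotropy algebra of a point.

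The recurrences and the quotient play the roles of the differentiators and the $A$-cover of [BF]. Section 5 is close to [BT, T2]. The counting inequality in §6 is of a standard kind (cf. [MZ]), and the finiteness argument in §7.2 follows [BB, BZ].

## 2. Common structure

In §§2–5, $n\ge2$, and $\mathcal L=\bigoplus_{a\in\Gamma}\mathcal L_a$ is either $\mathcal E_n(\mathfrak r)$ or $\mathcal H(B)$ with any $B\ne0$.

For $\mathcal E_n(\mathfrak r)$, choose $B$ whose entries above the diagonal are linearly independent over $\mathbb Q$, and put $L_a=D(Ba,a)$. In both cases let
$$R=\{a\in\Gamma:Ba=0\}.$$
Thus $R=0$ for $\mathcal E_n(\mathfrak r)$.

For $\mathcal E_n(\mathfrak r)$, put $F=\mathfrak h^*\oplus\mathfrak r\oplus\Lambda^2\mathfrak h$. Define $f_a\in\mathcal L_a$, linearly in $f\in F$, by
$$\kappa_a=K(\kappa,a),\qquad x_a=x\otimes t^a,\qquad C_a=D(Ca,a).$$
Let $\mathfrak{sl}(\mathfrak h^*)$ act naturally on $F$, and trivially on $\mathfrak r$. Using $J(a,u)C=Ca\wedge u$, one finds
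$$[D(u,a),f_b]=\big(\langle u,b\rangle f+J(a,u)f\big)_{a+b},\tag{3}$$
with the additional term $\mu\langle u,b\rangle C(a,b)K(a,a+b)$ when $f=C\in\Lambda^2\mathfrak h$. For $\mathcal H(B)$, put $F=\mathbb C$, $1_a=L_a$ and $\mathcal K=0$.

These formulas give the following properties.

**(P1)** The map $f\mapsto f_a$ is onto $\mathcal L_a$ for $a\ne0$, and onto $\mathcal L_0/\mathfrak h$ for $a=0$. Moreover $[f_a,g_b]=\beta_{a,b}(f,g)_{a+b}$, where $\beta_{a,b}:F\otimes F\to F$ is polynomial in $(a,b)$.

**(P2)** We have $[L_r,L_{-r}]=0$ and
$$[L_{\pm r},f_b]=\big((\pm B(r,b)+N_\pm)f\big)_{b\pm r}.$$
The operators $N_\pm$ depend only on $r$ and $b+\mathbb Zr$, and are strictly triangular in a common basis.

**(P3)** If $B(a,b)\ne0$, then $[L_a+k,\mathcal L_b]=\mathcal L_{a+b}$ for every $k\in\mathcal K_a$.

For (P2), each $N_\pm$ is $J(r,Br)$ plus a map $\Lambda^2\mathfrak h\to\mathfrak h^*$, or is zero in the Hamiltonian case. For (P3), apply (P2) on $\mathcal K$ and on $\mathcal L/\mathcal K$; the element $k$ acts by zero on both.

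Call a subset of a lattice, or of a coset of one, **thin** if it lies in finitely many affine hyperplanes. "Almost all" means "outside a thin set". A lattice is not thin. The expression $\sum\chi p_\chi$ of an exp-polynomial is unique. Multiplying by a product of affine forms therefore shows that an exp-polynomial vanishing almost everywhere is zero.

A sequence $G$ on $\mathbb Z$ **satisfies** the polynomial $Q=\sum q_jz^j$ if $\sum_jq_jG(k+j)=0$ for all $k$. The sequences satisfying some nonzero polynomial are exactly the exp-polynomials.

Call a simple module $M$ **degenerate** if $\mathcal L_aM=0$ for all $a\notin R$. When $R=0$, a degenerate simple Harish-Chandra module is one-dimensional, since the spaces $\mathcal L_a$, $a\ne0$, generate the derived algebra.

**Lemma 1.** *If $M$ is simple and nondegenerate and $0\ne v\in M$, then $\{a:\mathcal L_av\ne0\}$ is not thin.*

*Proof.* Otherwise every $c\notin R$ can be written as $a+b$ with $\mathcal L_av=\mathcal L_bv=0$ and $B(a,b)=B(a,c)\ne0$. By (P3), $\mathcal L_cv=0$. The subalgebra generated by these $\mathcal L_c$ is an ideal. Its invariants form a nonzero submodule, so $M$ is degenerate. ∎

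## 3. Recurrences in cuspidal modules

In §§3–5, $M$ is a simple nondegenerate module with $\dim M_\nu\le d$ for all $\nu$. Put $\overline M=\prod_\nu M_\nu$.

Fix $r\in\Gamma\setminus R$. Call $s\in\Gamma$ **transversal** if $B(r,s)\ne0$. A **row** is a subspace $\prod_{k\in\mathbb Z}M_{\nu+kr}$ of $\overline M$.

Let $Z=L_rL_{-r}=L_{-r}L_r$. Its restrictions to $M_\nu$ and $M_{\nu+r}$ are products of the same two maps in opposite orders. They therefore have the same nonzero eigenvalues, with multiplicities. Hence
$$\text{on each row, $Z$ is annihilated by a nonzero polynomial of degree at most $2d$.}\tag{4}$$

**Lemma 2.** *Some row contains $\phi\ne0$ with $L_r\phi=\xi\phi$, $L_{-r}\phi=\eta\phi$ and $(\xi,\eta)\ne(0,0)$.*

*Proof.* The graded dual $M^\vee$ is simple and nondegenerate. Suppose that both $L_{\pm r}$ are locally nilpotent on it. They then kill a common weight vector $w\ne0$. For transversal $s$, the identity $Zf_sw=[L_r,[L_{-r},f_s]]w$ and (P3) show that $Z$ maps the finite-dimensional space $\mathcal L_sw$ onto itself. Since $Z$ is locally nilpotent, $\mathcal L_sw=0$. This contradicts Lemma 1.

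By symmetry, assume that $L_r$ is not locally nilpotent on $W=\bigoplus_kM_{\nu+kr}^*$. The quotient $W/(L_r-1)W$ is the direct limit of these weight spaces along $L_r$. It is nonzero and has dimension at most $d$. Its dual is a subspace of a row, on which $L_r=-1$ and which $L_{-r}$ preserves. Take an eigenvector of $L_{-r}$ in it. ∎

**Lemma 3.** *There is a single nonzero polynomial $Q$ such that $k\mapsto f_{s+kr}\phi$ satisfies $Q$ for every $f\in F$ and every transversal $s$.*

*Proof.* Let $P=F[z^{\pm1}]$. For transversal $s$, put
$$\pi_s(fz^k)=f_{s+kr},\qquad I_s=\{p\in P:\pi_s(p)\phi=0\},\qquad \tau=B(r,s).$$
We need $QP\subset I_s$ for all such $s$.

*A bound on multiplicities.* By (P2), the map $p\mapsto\pi_s(p)\phi$ intertwines
$$\xi+z(\tau+N_+)\quad\text{and}\quad\eta+z^{-1}(-\tau+N_-)$$
with $L_r$ and $L_{-r}$. Its image lies in one row. Let $p_s$ be the polynomial given by (4) for that row. Then $I_s$ contains the image of a triangular matrix over $\mathbb C[z^{\pm1}]$ whose diagonal entries all equal
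$$\Delta_s=p_s\big((\xi+\tau z)(\eta-\tau z^{-1})\big).$$
The argument of $p_s$ is nonconstant. So $\Delta_s$ is nonzero and has at most $4d$ roots in $\mathbb C^*$, counted with multiplicity. By the adjugate formula, $I_s\supset\Delta_s^{\dim F}P$.

The space $I_s$ is stable under $z(\tau+N_+)$. The generalized eigenspaces of this operator on $P/\Delta_s^{\dim F}P$ are the primary components for $z$. Thus the image of $I_s$ is the sum of its intersections with these components.

Let $Y_s$ be the set of $\alpha\in\mathbb C^*$ for which $I_s$ is not dense in the $(z-\alpha)$-adic topology of $P$. It consists of roots of $\Delta_s$. If $\alpha\notin Y_s$, the image of $I_s$ projects onto, and hence contains, the $\alpha$-primary component. Therefore
$$\prod_{\alpha\in Y_s}(z-\alpha)^{4d\dim F}P\subset I_s.$$
It remains to show that $\bigcup_sY_s$ is finite.

*A common set of roots.* We claim that if $s$, $s'$ and $s+s'$ are transversal, then
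$$Y_{s+s'}\subset Y_s\cup Y_{s'}.\tag{5}$$
By (P1), the bracket lifts to the bilinear map
$$\beta(fz^j,gz^k)=\beta_{s+jr,\,s'+kr}(f,g)z^{j+k}.$$
This is a bidifferential operator, so it is continuous in each $(z-\alpha)$-adic topology. The annihilator of $\phi$ is a subalgebra, so $I_{s+s'}$ contains $\beta(I_s,I_{s'})$. It also contains $\ker\pi_{s+s'}$.

For $c\in s+s'+\mathbb Zr$, there is $a\in s+\mathbb Zr$ with $B(a,c)\ne0$. By (P3), $\beta(P,P)$ and $\ker\pi_{s+s'}$ therefore span $P$. Density of $I_s$ and $I_{s'}$ now implies density of $I_{s+s'}$, which proves (5).

Extend a basis of the subgroup $\{s:B(r,s)=0\}$ to a basis $b_1,\dots,b_n$ of $\Gamma$. A vector is transversal exactly when it has a nonzero coordinate along one of the added basis vectors. Suppose $s$ has a nonzero coordinate of sign $\sigma$ along such a vector $b_j$. Start at $\sigma b_j$. Add vectors $\sigma b_j\pm b_i$, $i\ne j$, until the other coordinates agree with those of $s$. Then add $\pm b_j$ repeatedly to reach $s$.

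All steps and all partial sums are transversal, and the steps belong to a fixed finite set. By (5), $\bigcup_sY_s$ is finite. ∎

**Lemma 4.** *For each $v\in M$ there are a nonzero polynomial $\Theta$ and a finite set $\Sigma\subset\mathbb C$ such that*
$$k\longmapsto f_{a-kr}\,g_{b+kr}\,v$$
*satisfies $\Theta$ for all $f,g\in F$, whenever $B(r,a),B(r,b),B(r,a+b)\notin\Sigma$.*

*Proof.* The vectors with this property form a subspace. We show that it is a submodule. For homogeneous $y\in\mathcal L$,
$$f_{a-kr}g_{b+kr}yv=yf_{a-kr}g_{b+kr}v+[f_{a-kr},y]g_{b+kr}v+f_{a-kr}[g_{b+kr},y]v.$$
By (P1), the last two terms are combinations of sequences of the same kind, with $a$ or $b$ translated by $\deg y$. The coefficients are polynomials in $k$ of uniformly bounded degree. So a power of $\Theta$ and a larger finite set work for $yv$.

It now suffices to find one nonzero $v$. Let $a,b,a+b$ be transversal and put $G(j,k)=f_{a+jr}g_{b+kr}\phi$. By Lemma 3, $G$ satisfies $Q$ in the variable $k$. Also
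$$G(j,k)=g_{b+kr}f_{a+jr}\phi+\beta_{a+jr,\,b+kr}(f,g)_{a+b+(j+k)r}\phi,$$
so $G$ satisfies a fixed power of $Q$ in $j$. Thus $G$ is a vector-valued combination of a fixed finite list of functions $j^pk^q\alpha^j\alpha'^k$. Consequently $G(-k,k)$ satisfies a polynomial independent of $f,g,a,b$.

The degree of $f_{a-kr}g_{b+kr}$ does not depend on $k$. Hence every homogeneous component of $\phi$ has the required property. ∎

## 4. A finite-dimensional quotient for the isotropy algebra

Let $\operatorname{ev}:\mathcal L\to\mathfrak h$ take the value of the underlying vector field at $t=1$. Thus $\operatorname{ev}D(u,a)=u$. Its kernel $\mathfrak p$ is a subalgebra, and $\mathcal L=\mathfrak p\oplus\mathfrak h$. Write $\hat y=y-\operatorname{ev}y\in\mathfrak p$.

**Proposition 5.** *There are a finite-dimensional simple $\mathfrak p$-module $V$ and an embedding $M\hookrightarrow\bigoplus_{\nu\in\lambda+\Gamma}t^\nu V$, where*
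$$y\,t^\nu w=t^{\nu+a}\big(\hat y+\langle\operatorname{ev}y,\nu\rangle\big)w\qquad(y\in\mathcal L_a).\tag{6}$$
*For each $g\in F$, the function $b\mapsto\hat g_b|_V$ agrees almost everywhere with an exp-polynomial.*

*Proof.* Let the weights of $M$ lie in $\lambda+\Gamma$.

**Step 1: construction of $V$.** Let $\widetilde M$ be the quotient of $\overline M$ by the submodule of vectors with thin support. For $f\in F$, define
$$\Phi_f:M\to\widetilde M,\qquad\Phi_f(v)=\sum_{a\in\Gamma}f_av.$$
By Lemma 1, some $\Phi_f$ is nonzero. For $\mathcal H(B)$, put $F^\circ=F$. Otherwise let $F^\circ$ be the first of $\mathfrak h^*,\mathfrak r,\Lambda^2\mathfrak h$ containing an $f$ with $\Phi_f\ne0$.

For $g$ in an earlier summand and $v\in M$, we have $g_av=0$ for almost all $a$. Such terms contribute nothing in $\widetilde M$, whatever their coefficients.

Let $f\in F^\circ$ and $y=D(u,b)-u$. Modulo earlier summands, (3) gives
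$$[y,f_a]=\langle u,a\rangle(f_{a+b}-f_a)+(J(b,u)f)_{a+b}.$$
Since $\langle u,a\rangle=\langle u,a+b\rangle$, the first term sums to zero over $a$. Thus $[y,\Phi_f]=\Phi_{J(b,u)f}$. In the Hamiltonian case, the same computation gives $[\hat L_b,\Phi_f]=0$.

Similarly, $[x_b,\Phi_f]$ equals $\Phi_{[x,f]}$ if $F^\circ=\mathfrak r$, and is zero otherwise. Also $[\mathcal K,\Phi_f]=0$. Hence
$$M'=\bigcap_{f\in F^\circ}\ker\Phi_f$$
is a proper $\mathfrak p$-submodule of $M$.

By the PBW theorem, every nonzero weight vector generates $M$ over $\mathfrak p$. So $M/M'$ has a simple $\mathfrak p$-quotient $V$. For the same reason, the quotient map $q:M\to V$ is injective on every weight space. The map $v\mapsto t^\nu q(v)$, $v\in M_\nu$, is therefore an embedding satisfying (6).

**Step 2: exp-polynomiality.** Fix a weight vector $v$ and $g\in F$, and put $G(b)=q(g_bv)$. For $r\notin R$, take $\Theta=\sum\theta_kz^k$ and $\Sigma$ from Lemma 4. If $B(r,b)\notin\Sigma$, then
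$$\Phi_f\Big(\sum_k\theta_kg_{b+kr}v\Big)=\sum_a\sum_k\theta_kf_{a-kr}g_{b+kr}v=0\quad\text{in }\widetilde M.$$
So $G$ satisfies $\Theta$ on the line $b+\mathbb Zr$.

Choose a basis $r_1,\dots,r_n$ of $\Gamma$ outside $R$, and use it for coordinates. We obtain polynomials $\Theta_i$ and a thin set $Y$ such that $G$ satisfies $\Theta_i$ on $b+\mathbb Zr_i$ whenever $b\notin Y$. We may assume that $\Theta_i(0)\ne0$ and $\deg\Theta_i\ge1$.

Choose a box $\Pi$ disjoint from $Y$, with $\deg\Theta_i$ points along its $i$-th side. There is a unique function $\widetilde G$ that agrees with $G$ on $\Pi$ and satisfies all these recurrences everywhere. It is an exp-polynomial.

For almost all $b$, none of the points
$$(b_1,\dots,b_i,c_{i+1},\dots,c_n),\qquad c\in\Pi,\quad0\le i\le n,$$
lies in $Y$. Indeed, the affine equation in $b$ that puts such a point in a given hyperplane of $Y$ fails at $b=c$. For these $b$, induction on $i$ shows that $G=\widetilde G$ at all the displayed points. Thus $G=\widetilde G$ almost everywhere.

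**Step 3: finite dimension.** Call an exp-polynomial $\sigma:\lambda+\Gamma\to V$ a *section* if $\sigma(\nu)\in q(M_\nu)$ for almost all $\nu$. By Step 2 and Lemma 1, a nonzero section exists.

Let $\Xi$ be the group generated by the characters occurring in it. Let $\mathcal M$ be the space of sections whose characters lie in $\Xi$, and let $V_0\ne0$ be the span of all their values.

Let $\Gamma_1\subset\Gamma$ be the common kernel of the torsion elements of $\Xi$. It has finite index, and $\Xi|_{\Gamma_1}$ is torsion-free. On each coset of $\Gamma_1$, the scalar exp-polynomials with characters in $\Xi$ thus form a domain $\mathcal O$.

On this coset, $\mathcal M$ restricts to an $\mathcal O$-submodule of $\mathcal O\otimes V$. Its rank is at most $d$, because the wedge product of any $d+1$ sections vanishes almost everywhere. A maximal independent family lies in $\mathcal O\otimes V_1$ for some finite-dimensional $V_1$. Every other element has a nonzero multiple in $\mathcal O\otimes V_1$, and hence lies there itself. There are finitely many cosets, so $\dim V_0<\infty$.

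If $\sigma\in\mathcal M$ and $y\in\mathcal L_a$, then by (6) the function
$$\nu+a\longmapsto(\hat y+\langle\operatorname{ev}y,\nu\rangle)\sigma(\nu)$$
also lies in $\mathcal M$. Therefore $\hat yV_0\subset V_0$, and simplicity gives $V=V_0$.

The last assertion follows from Step 2, since $\hat g_bq(v)=q(g_bv)-\langle\operatorname{ev}g_b,\nu\rangle q(v)$ for $v\in M_\nu$. ∎

## 5. Classification of cuspidal modules

We repeatedly use the following standard fact. A Lie algebra acting irreducibly on a finite-dimensional complex space has reductive image, and its solvable ideals act by scalars.

**Lemma 6.** *Let $C\ne0$ be an alternating form, and let $E:\Gamma\to\operatorname{End}V$ satisfy*
$$[E(a),E(b)]=C(a,b)\big(E(a+b)-E(a)-E(b)\big).\tag{7}$$
*Suppose $E$ agrees almost everywhere with an exp-polynomial $\widetilde E$. Then $\widetilde E$ is a polynomial satisfying (7), and $E(a)=\widetilde E(a)$ whenever $Ca\ne0$.*

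*Proof.* The function $\widetilde E$ satisfies (7) almost everywhere on $\Gamma^2$, hence everywhere. If $Cc\ne0$, write $c=a+b$ with $C(a,b)\ne0$ and with $E=\widetilde E$ at $a$ and $b$. Then (7) gives $E(c)=\widetilde E(c)$.

Write $\widetilde E=\sum\chi p_\chi$. For $\chi\ne1$, choose $a$ with $Ca\ne0$ and $\chi(a)\ne1$. This is possible because a group is not a union of two proper subgroups. The $\chi$-component of (7) in the variable $b$ is
$$[\widetilde E(a),p_\chi(b)]=C(a,b)\big(\chi(a)p_\chi(a+b)-p_\chi(b)\big).$$
If $p_\chi\ne0$, the right side has larger degree in $b$ than the left. So $p_\chi=0$. ∎

**Theorem 7.** *Let $M$ be simple, cuspidal and nondegenerate.*

*(a) If $\mathcal L=\mathcal H(B)$, then $M$ embeds in $\bigoplus_{\nu\in\lambda+\Gamma}t^\nu W$, with*
$$L_at^\nu w=t^{\nu+a}\big(B(a,\nu)+\gamma(a)+J(a,Ba)+\epsilon(a)\big)w.$$
*Here $W$ is a finite-dimensional simple $\mathfrak{sp}(\mathfrak h^*/\ker B)$-module, $\gamma$ is linear, and $\epsilon:\Gamma\to\mathbb C$ vanishes outside $R\setminus\{0\}$.*

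*(b) If $\mathcal L=\mathcal E_n(\mathfrak r)$, then $M$ embeds in a tensor module, after a shift and a change of the scalars by which $\mathfrak z\otimes1$ acts.*

*Proof.* We determine the module $V$ of Proposition 5.

**(a)** The function $E(a)=\hat L_a|_V$ satisfies (7) with $C=B$. For $a\in R$, the element $\hat L_a$ is central in $\mathfrak p$ and acts by a scalar. By Lemma 6, the values of $\widetilde E$ therefore act irreducibly.

Write $\widetilde E=\sum_kE_k$ in homogeneous components. The terms of (7) of degrees zero and one in $a$ give
$$[E_0,\widetilde E(b)]=0,\qquad[E_1(a),\widetilde E(b)]=-B(a,b)E_0.$$
Thus $E_0$ is a traceless scalar, so $E_0=0$. It follows that $E_1=\gamma$ is scalar-valued. Taking traces in (7) shows that $\operatorname{tr}\widetilde E$ is additive, so $E_k$ is traceless for $k\ge2$.

Let $\mathfrak e_k$ be the span of the values of $E_k$. Comparing bidegrees gives $[\mathfrak e_j,\mathfrak e_k]\subset\mathfrak e_{j+k-2}$. Hence $\sum_{k\ge3}\mathfrak e_k$ is a nilpotent ideal. It consists of traceless scalars, and so vanishes.

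Now (7) says that $a^2\mapsto E_2(a)$ is a representation of $S^2\mathfrak h^*$ with bracket $[a^2,b^2]=2B(a,b)ab$. The surjection
$$S^2\mathfrak h^*\to\mathfrak{sp}(\mathfrak h^*/\ker B),\qquad a^2\mapsto J(a,Ba),$$
has nilpotent kernel, which again acts by zero. Put $\epsilon=E-\widetilde E$ and apply (6).

**(b)** The ideal $\mathcal K$ is abelian and lies in $[\mathfrak p,\mathfrak p]$, so it acts by zero. Then $\mathfrak z\otimes A$ acts by scalars. For $x\in\mathfrak z$, the commutator
$$[D(u,a)-u,x_b]=\langle u,b\rangle(x_{a+b}-x_b)$$
acts by zero. Thus $x_b$ and $x_c$ act equally when $b,c$ are linearly independent, and hence for all nonzero $b,c$. Change the scalar of $x_0$ to this common value.

The kernel of the action of $\mathfrak g\otimes A$ is $\mathfrak g\otimes I$ for an ideal $I$ of finite codimension. The image is a perfect ideal of a reductive algebra, so it is semisimple and $I$ is radical. The fields $(t^a-1)u$ with $\langle u,a\rangle=0$ preserve $I$, so they vanish at its zeros. Their only common zero is $t=1$. Hence $\mathfrak g\otimes A$ acts through evaluation at $1$.

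Let $\mathfrak m$ be the maximal ideal of $t=1$, and let $\mathcal S^{(k)}\subset\mathcal S_n$ consist of the fields with coefficients in $\mathfrak m^k$. The actions of $\mathfrak r$ and $\mathcal S^{(1)}$ on $V$ commute. So $V=U\otimes W$, where $U$ and $W$ are simple modules for these two algebras.

Put $E_C(a)=\hat C_a|_W$. Lemma 6 applies to each nonzero $C\in\Lambda^2\mathfrak h$. By linearity in $C$, we have $E_C(a)=\widetilde E_C(a)$ for all $C$ and all $a\ne0$. Formula (3) gives, for $C,H\in\Lambda^2\mathfrak h$,
$$[E_H(a),E_C(b)]=H(a,b)\big(E_C(a+b)-E_C(b)\big)+E_{Ca\wedge Ha}(a+b)-C(a,b)E_H(a).$$
The same identity holds for the polynomials $\widetilde E$. Its terms of degrees zero and one in $a$ show, as in (a), that $\widetilde E_H(0)$ is both a scalar and a commutator. It is therefore zero, and every $E_C$ is polynomial on all of $\Gamma$.

Consider the map $\partial:A\otimes\Lambda^2\mathfrak h\to\mathcal S_n$, $t^a\otimes C\mapsto C_a$. Its image is $\mathcal S'=\bigoplus_{a\ne0}(\mathcal S_n)_a$. By polynomiality, $\partial(\mathfrak m^{k+1}\otimes\Lambda^2\mathfrak h)$ kills $W$ for some $k\ge2$.

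Contraction with the invariant volume form identifies $\mathcal S_n$ with the closed $(n-1)$-forms, and identifies $\partial$, up to sign, with the de Rham differential. Laurent polynomials realize all finite jets at $1$. So the formal Poincaré lemma gives
$$\partial(\mathfrak m^{k+1}\otimes\Lambda^2\mathfrak h)=\mathcal S'\cap\mathcal S^{(k)},\qquad\mathcal S'+\mathcal S^{(k)}=\mathcal S_n.$$
The action on $W$ thus factors through
$$\mathcal S^{(1)}/(\mathcal S'\cap\mathcal S^{(k)})\cong(\mathcal S_n/\mathcal S')\times(\mathcal S^{(1)}/\mathcal S^{(k)})\cong\mathfrak h\times(\mathfrak{sl}_n\ltimes\mathfrak n).$$
Here $\mathfrak n$ is nilpotent. In the coordinates $\log t_i$, it is an $\mathfrak{sl}_n$-submodule of $\bigoplus_{j\ge2}S^j\mathfrak h^*\otimes\mathfrak h$, which has no invariants. Hence $\mathfrak n=[\mathfrak{sl}_n,\mathfrak n]$ acts by traceless scalars, that is, by zero.

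Therefore $W$ is a simple $\mathfrak{sl}_n$-module, and for $a\ne0$ the element $D(u,a)-u$ acts as $J(a,u)-\langle u,\gamma\rangle$, with a fixed $\gamma\in\mathfrak h^*$. Formula (6) is now a shift of (1). ∎

The one-dimensional modules of the algebras in Theorem A are shifts of $\mathbb Ct^0\subset A$. This completes the cuspidal part of Theorem A.

## 6. Modules that are not cuspidal

**Theorem 8.** *Suppose $R=0$, and let $M$ be a simple Harish-Chandra module that is not cuspidal. For some basis of $\Gamma$, we have $M\cong\mathbf L(X)$ with $X$ a simple cuspidal $\mathcal L^0$-module.*

*Proof.* The module $M$ is nondegenerate. After a shift, its weights lie in $\Gamma$. Write $|s|$ for the maximum norm.

**Step 1: a convex cone.** For $v\ne0$, let $\mathcal C(v)$ consist of those $\theta\in\mathbb R^n$ having a neighbourhood $O$ such that
$$\mathcal L_cv=0\quad\text{for all sufficiently large real }\tau\text{ and all }0\ne c\in\Gamma\cap\tau O.$$
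This is an open cone, and it does not contain $0$, by Lemma 1. For $y\in\mathcal L_b$, we have $\mathcal L_cyv\subset y\mathcal L_cv+\mathcal L_{c+b}v$. By simplicity, $\mathcal C(v)=\mathcal C$ is therefore independent of $v$.

Let $\theta,\theta'\in\mathcal C$, and let $c\ne0$ have $c/\tau$ close to $\theta+\theta'$. Choose $a\in\Gamma$ within bounded distance of $\tau\theta$, with $B(a,c)\ne0$. For large $\tau$, both $\mathcal L_a$ and $\mathcal L_{c-a}$ kill $v$. By (P3), so does $\mathcal L_c$. Hence $\mathcal C$ is convex. Choose a nonzero real linear form $\ell$ that is positive on $\mathcal C$.

**Step 2: a counting inequality.** Suppose that $v\ne0$ is killed by all $\mathcal L_{a+s}$ with $|s|\le2$. We claim that it is killed by $\mathcal L_c$ whenever
$$c=ka+s\ne0,\qquad k\ge1,\qquad|s|\le k+1.$$
For $k\ge2$, consider the vectors $s'$ with $|s'|\le2$ and $|s-s'|\le k$. Each coordinate of $s'$ has at least two possible values. Since $Bc\ne0$, some choice gives $B(a+s',c)\ne0$. The claim follows from (P3) by induction on $k$. It implies that $a\in\mathcal C$.

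Consequently, whenever $\ell(\lambda)\le\ell(\nu)$, the action gives an injection
$$M_\nu\hookrightarrow\bigoplus_{|s|\le2}\operatorname{Hom}(\mathcal L_{\lambda-\nu+s},M_{\lambda+s}).\tag{8}$$
In particular, $\dim M_\nu$ is bounded on every half-space $\ell(\nu)\ge\text{const}$.

**Step 3: $\ell$ is bounded above on the weights.** Let $\mathcal C^\vee$ be the cone of $M^\vee$, and let $\ell'\ne0$ be any real linear form that is negative on it. Step 2, applied to $M^\vee$, shows that $\dim M_\nu$ is bounded on $\ell'(\nu)\ge0$.

If $\ell'$ is not a positive multiple of $\ell$, choose $\theta\in\Gamma$ with $\ell(\theta)<0<\ell'(\theta)$. For any $\nu$, apply (8) with $\lambda=k\theta$ and $k$ large. This bounds $\dim M_\nu$ independently of $\nu$, a contradiction. So every such $\ell'$ is a positive multiple of $\ell$. By the separation theorem, $\mathcal C^\vee=\{\ell<0\}$.

Now take $\theta\in\Gamma$ with $\ell(\theta)>0$, and take $k$ large. If $|\nu-k\theta|\le2$ and $|s|\le2$, then $\mathcal L_{s-\nu}$ kills $M_s^*$. Equivalently, it kills $M_\nu$. By (8) with $\lambda=0$, all these $M_\nu$ vanish. By (8) with $\lambda=k\theta$, we get $M_\nu=0$ whenever $\ell(\nu)\ge k\ell(\theta)$.

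Let $m$ be the supremum of $\ell$ on the weights of $M$.

**Step 4: $\ell(\Gamma)$ is discrete.** If $\ell(a)<0$, every $y\in L_a+\mathcal K_a$ acts injectively. Indeed, suppose $yv=0$ and $B(a,c)\ne0$. For large $j$, the space $\mathcal L_{c-ja}$ kills $v$, and hence so does $\mathcal L_c=(\operatorname{ad}y)^j\mathcal L_{c-ja}$. Lemma 1 gives $v=0$.

It follows that $\dim M_\lambda\ge\dim M_\nu$ whenever $\ell(\lambda)<\ell(\nu)$. Suppose that $\ell(\Gamma)$ is dense. There is then an interval $I=(m_0,m)$ such that all $M_\nu$ with $\ell(\nu)\in I$ have the same positive dimension.

Choose $\lambda,b\in\Gamma$ with $\ell(b)<0$ and $\ell(\lambda),\ell(\lambda+b)\in I$. Choose an open interval $I'\subset(0,-\ell(b))$ avoiding all the numbers
$$\frac{m-\ell(\lambda)}j,\qquad\frac{m-\ell(\lambda+b)}j\qquad(j\ge1).$$
The set $\Gamma\cap\ell^{-1}(I')$ generates $\Gamma$: its differences include all elements with sufficiently small $|\ell|$, and these generate by division with remainder. So it contains an $r$ with $B(r,b)\ne0$.

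For $\nu\in\{\lambda,\lambda+b\}$, take $k\ge0$ with $\ell(\nu+kr)<m<\ell(\nu+(k+1)r)$. Injectivity and equality of dimensions give $M_\nu=L_{-r}^kM_{\nu+kr}$. Hence
$$L_rM_\nu=L_{-r}^kL_rM_{\nu+kr}=0.$$
Thus $[L_r,L_b]$ kills $M_\lambda$. But it is a nonzero multiple of an element of $L_{r+b}+\mathcal K_{r+b}$, and $\ell(r+b)<0$. It is therefore injective, a contradiction.

So $\ell(\Gamma)$ is discrete, and after rescaling, $\ell=d_0$ for some basis of $\Gamma$. Let $X$ be the highest $d_0$-eigenspace. It is cuspidal by Step 2. By the PBW theorem it is simple over $\mathcal L^0$, and $M\cong\mathbf L(X)$. ∎

## 7. Determination of the tops

Let $\mathcal L$ be as in Theorem A.

### 7.1. Every top is standard

Assume that $X$ is simple and cuspidal, and that $\mathbf L(X)$ is Harish-Chandra. For $f\in F$ and $a,b\in\Gamma^0$, put
$$\Lambda(a,b)=[f_{e_0+a},f_{-e_0+b}].$$
We use two consequences of finite-dimensionality.

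**(T1)** *If $v_k\in X$ has weight $\nu_k$, and $\nu_k+b_k$ is independent of $k$, then the functions $a\mapsto\Lambda(a,b_k)v_k$ span a finite-dimensional space.*

Indeed, the vectors $f_{-e_0+b_k}v_k$ lie in one weight space, and we apply $f_{e_0+a}$ to them.

**(T2)** *Suppose $p,s\in\Gamma^0$, and $\Lambda(p+js,ks)$ acts on $X$ as $\delta_{j+k,0}\Lambda(p,0)$ for all integers $j,k$. Then $\Lambda(p,0)^2X=0$.*

To see this, take $j,k\ge1$ and put $y_\pm=f_{e_0+p\pm js}$ and $z_\pm=f_{-e_0\pm ks}$. For a weight vector $v\in X$,
$$y_-y_+z_+z_-v=[y_-,z_+][y_+,z_-]v+[y_-,z_-][y_+,z_+]v+[y_-,[[y_+,z_+],z_-]]v.$$
By (P1), this is $\delta_{jk}\Lambda(p,0)^2v$ plus a polynomial in $(j,k)$. The vectors $z_+z_-v$ lie in one weight space, so this vector-valued matrix has finite column rank. The polynomial part also has finite rank. Hence the diagonal part vanishes.

For $\mathcal E_n$, take $f\in\mathfrak g$ with $(f|f)=1$. For $\mathcal H(B)$, take $f_a=L_a$. Then, respectively,
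$$\Lambda(a,b)=t^{a+b}k_0+K(a,a+b),\qquad\Lambda(a,b)=B(e_0+a,a+b)L_{a+b}.\tag{9}$$

**The case $\mathcal E_n$, $n\ge3$.** If $X$ is degenerate, it is one-dimensional. Then (T2), with $p=0$ and $s=e_1$, gives $k_0X=0$. So $X$ is a shift of the trivial module, which is standard.

Otherwise Theorem 7(b) applies. The term $K(a,a+b)$ in (9) acts by zero, and $t^ak_0$ acts as $(c+\epsilon\delta_{a,0})t^a$ for scalars $c,\epsilon$. By Lemma 1, we can choose infinitely many nonzero vectors $v_k=t^{\nu_k}w_k\in X$ of distinct weights. Put $b_k=\nu_1-\nu_k$.

Evaluating the functions of (T1) at $a=-b_j$ shows that the matrix $\big((c+\epsilon\delta_{jk})w_k\big)$ has finite column rank. Hence $\epsilon=0$. The remaining discrepancy, in the scalar of $d_0$, is a shift. So $X$ is standard up to shift.

**The case $\mathcal H(B)$.** Let $R^0=\Gamma^0\cap\ker B^0$. Since $B$ is nondegenerate, $B(e_0,p)\ne0$ for every nonzero $p\in R^0$.

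Suppose $X$ is degenerate. For $0\ne p\in R^0$, (T2) with any $s\notin R^0$ gives $L_p^2X=0$. The kernel of $L_p$ on $X$ is a submodule, so $L_pX=0$. Thus $X$ is a shift of the trivial module.

Otherwise apply Theorem 7(a). By Lemma 1, choose nonzero $v_k=t^{\nu_k}w_k\in X$ with infinitely many weights that are distinct modulo $R^0$. Put $b_k=\nu_1-\nu_k$. For $0\ne p\in R^0$, evaluate the functions of (T1) at $a=p-b_j$. The resulting matrix is
$$\Pi(b_j,b_k)w_k+\delta_{jk}B(e_0,p)\epsilon(p)w_k,$$
where $\Pi$ is a fixed $\operatorname{End}W$-valued polynomial. Finite rank forces $\epsilon(p)=0$. Finally, $\gamma(a)=B(a,\gamma')$ for some $\gamma'\in\mathfrak h^*$, so a shift absorbs $\gamma$. Thus $X$ is standard up to shift.

**The case $\mathcal E_2$.** Put $\mathfrak r=\mathfrak g\oplus\mathbb Cd_0\oplus\mathbb Ck_0$. Then $\mathcal L^0=\mathfrak r[t^{\pm1}]\oplus\mathbb Ck_1\oplus\mathbb Cd_1$.

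The weight spaces of $X$ are $\mathfrak g$-modules of bounded dimension, so $X$ has finitely many $\mathfrak g$-weights. In particular, it is integrable over the affine algebra of $\mathfrak g$. If $x,y,h$ is a root $\mathfrak{sl}_2$-triple, then $x_j,\ y_{-j},\ h+j(x|y)k_1$ is an $\mathfrak{sl}_2$-triple for every $j$. The finite spectrum of its last element is symmetric about zero. Since $k_1$ acts by a scalar, that scalar is zero.

First suppose that $t^pk_0$ and $t^pd_0$ act by zero for all $p\ne0$. By Chari and Pressley [C, CP], a simple integrable level-zero affine module with finite-dimensional weight spaces is a submodule of a loop module built from evaluation modules. So $X$ embeds in (2), with $c(j)=\omega(j)=0$ for $j\ne0$. By (T2), also $c(0)=0$. Hence $X$ is standard.

Otherwise some $y\in\{t^pk_0,t^pd_0\}$, $p\ne0$, acts nontrivially. Its kernel and image are submodules, so it is bijective. Then $X/(y-1)X$ is a nonzero finite-dimensional $\mathfrak r[t^{\pm1}]$-module. Let $q$ be a map from $X$ onto one of its simple quotients.

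This quotient is a tensor product of evaluation modules for $\mathfrak g[t^{\pm1}]$ with a character of the centre of $\mathfrak r[t^{\pm1}]$. So $v\mapsto t^\nu q(v)$ embeds $X$ in a module (2), for some sequences $c,\omega$. Since $y$ is bijective, the image is stable under $t^{\pm p}$.

Apply (T1) with $v_k=t^{-pk}v$ and $b_k=pk$. The translates $j\mapsto c(j+pk)$ span a finite-dimensional space. So $c$ satisfies a recurrence and is an exp-polynomial.

Now take $f=C\in\Lambda^2\mathfrak h$ with $C(e_0,e_1)=1$. By (3), $\Lambda(a,b)$ acts as
$$j^2\big(\mu c(j)-\omega(j)\big)t^j,\qquad j=a+b.$$
The same argument shows that $j^2\omega(j)$ is an exp-polynomial. Thus $X$ is standard.

### 7.2. Every standard top gives a Harish-Chandra module

Let $X$ be standard, and fix a weight space of $\mathbf L(X)$ at depth $m>0$ below the top. It is spanned by vectors
$$g^1_{b_1}\cdots g^l_{b_l}\,t^\nu w,$$
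where the $b_i$ have negative $d_0$-degrees summing to $-m$. By simplicity, a vector in this space is zero exactly when it is killed by all products $f^1_{a_1}\cdots f^k_{a_k}$ with positive $d_0$-degrees summing to $m$.

Take the $f^i,g^i$ from a fixed basis of $F$. There are finitely many choices of these vectors and of the $d_0$-degrees. Fix one choice. Commuting the positive factors to the right expresses
$$f^1_{a_1}\cdots f^k_{a_k}\,g^1_{b_1}\cdots g^l_{b_l}\,t^\nu w$$
through products of iterated commutators of $d_0$-degree zero, acting on $X$.

By (P1) and the formulas for standard tops, the result is a power of $t$ times $\Pi(a,b,\nu)w$. Here $\Pi$ is a matrix-valued exp-polynomial in $\nu$ and the $\Gamma^0$-components of the $a_i,b_i$. For $\mathcal E_2$, this uses the fact that a bracket produces $C_{je_1}$ only with the factor $C(a,je_1)$, which is divisible by $j$. The element $jC_{je_1}=-j^2t^jd_0$ acts exp-polynomially.

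As $b,\nu,w$ vary, the functions $a\mapsto\Pi(a,b,\nu)w$ stay in a fixed finite-dimensional space. The weight space embeds in a finite direct sum of such spaces, so it is finite-dimensional.

### 7.3. Proof of Theorem A

Theorems 7 and 8, together with §§7.1–7.2, prove the statement for $\mathcal E_n$ and $\mathcal H(B)$.

We have $\mathcal S_n=\mathcal E_n/\mathcal I$, where $\mathcal I=\mathfrak g\otimes A+\mathcal K$. The ideal $\mathcal I$ kills a nonzero submodule of a tensor module exactly when $U$ is trivial.

It kills $\mathbf L(X)$ exactly when $\mathcal I^0X=0$. Indeed, in that case the simple $\mathcal S_n$-module with top $X$ is also the simple $\mathcal E_n$-module with top $X$. For a standard top, $\mathcal I^0X=0$ means that the $\mathfrak g$-modules are trivial and $c=0$. ∎

### 7.4. Proof of Corollary B

By Theorem A, the module is a shift of $\mathbf L(X)$, where $X$ lies in a tensor module with parameters $\lambda,U,W,c,\omega$ and $c\ne0$. Here $U$ is a $\mathfrak g$-module and $W$ is an $\mathfrak{sl}_N$-module.

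Let $\mathcal V(U,W,h)$ be the simple highest weight module of $\mathrm{Vir}\ltimes(\widehat{\mathfrak g}\oplus\widehat{\mathfrak{sl}}_N)$ with top $U\otimes W$ of conformal weight $h$. Take the affine levels to be $c$ and $1-\mu c$, and the Virasoro central charge to be
$$12(1-1/N)+12\mu c(1+1/N)-2N.$$
Billig [B2, Theorems 5.4 and 5.5] proves that, for $c\ne0$, vertex operators make
$$M^+_{Hyp}(\lambda,0)\otimes\mathcal V(U,W,h)$$
a simple $\mathcal E_n$-module. The first factor is $t^\lambda\mathbb C[\Gamma^0]$ tensored with the Fock space of $2N$ bosons.

His formulas (4.2)–(4.4), (5.2)–(5.4) and (5.15) show that its top, up to a shift of $d_0$, is the tensor module with parameters $\lambda,U,W,c$ and
$$\omega=\frac{N-1+(N+1)\mu c}{2N}-h.$$
This top is simple, so for the appropriate $h$ it equals $X$. The two simple modules therefore agree up to shift. In particular, for every weight $\nu$ of $X$,
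$$\sum_{m\ge0}\dim\mathbf L(X)_{\nu-me_0}\,q^m=\prod_{k\ge1}(1-q^k)^{-2N}\sum_{m\ge0}\dim\mathcal V(U,W,h)_{h+m}\,q^m.\tag{10}$$
∎
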